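\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{proposition}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Ex}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Res}{Res}

\title{Local normal forms for analytic geodesically equivalent metrics\\ near singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We describe real-analytic geodesically equivalent pseudo-Riemannian metrics near an arbitrary point, in every dimension and signature. For analytic metrics, this removes the regularity assumption from the solution of the Beltrami problem by Bolsinov and Matveev.
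\end{abstract}

\section{Introduction}

\subsection{Definition and history}

Metrics $g$ and $\bar g$ on $M^n$ are called \emph{geodesically equivalent} when their geodesics agree up to reparameterisation. Write $\langle\,,\rangle=g$ and
$$(u\otimes v)w=\langle v,w\rangle u,\qquad u\odot v=u\otimes v+v\otimes u,\qquad u\wedge v=u\otimes v-v\otimes u .$$
By \cite{Sin,BM03}, geodesic equivalence amounts to the following equation on the $g$-selfadjoint operator $L=|\det\bar g/\det g|^{1/(n+1)}\,\bar g^{-1}g$:
\begin{equation}\label{main}
\nabla_uL=u\odot\Lambda\qquad\text{for all }u .
\end{equation}
Taking the trace gives $\Lambda=\frac12\grad\tr L$. We call $(g,L)$ \emph{compatible} if $L$ is selfadjoint and satisfies \eqref{main}. We allow $L$ to be degenerate: adding a constant to $L$ preserves \eqref{main}, and an invertible $L$ gives back $\bar g=|\det L|^{-1}gL^{-1}$.

Beltrami asked in 1865 for a description of all geodesically equivalent pairs. Call a point \emph{regular} if the Jordan type of $L$ is constant near it, and \emph{singular} otherwise. Near regular points the answer is due to Dini and Levi-Civita for Riemannian metrics, and to Bolsinov and Matveev \cite{BM15} for all signatures, with the case $\nabla L=0$ settled by Boubel \cite{Bou}. Our subject is the remaining question, see \cite[Problem 4.2]{BKMp}.

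\medskip
{\bf Problem.} \emph{Describe compatible pairs near every point, including the singular ones.}
\medskip

For Riemannian metrics, singular points were treated in \cite{BMF,Mat07,Mat08}. In indefinite signature there are two main results, both for real-analytic metrics. Bolsinov, Konyaev and Matveev \cite{BKM5} described compatible pairs near points where $L$ is \emph{gl-regular}, that is, has one Jordan block for each eigenvalue. Akpan and Bolsinov \cite{AB} solved the problem in dimension two. To our knowledge, singular points that are not gl-regular have not been described for indefinite metrics in any dimension $n\ge3$, even when $L$ is scalar at the point.

We describe all these points for real-analytic metrics. Together with \cite{BKM5}, this solves the problem in the analytic category (Theorem \ref{thm:main}). The main step is a rigidity theorem. If the geometric multiplicity of a fixed eigenvalue jumps to two or more at a point, then the corresponding block of $(g,L)$ is determined by linear-algebraic data at that point and one function of one variable.

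\subsection{Splitting and gluing: why one may assume that $L(p)$ is nilpotent}

All objects below are analytic germs over $\K=\R$ or $\C$. A metric over $\C$ is a holomorphic nondegenerate symmetric bilinear form. Put $\chi(t)=\det(t-L)$. The following theorem does not require $p$ to be regular.

\begin{Th}[Bolsinov--Matveev, {\cite[Theorems 3--5]{BM11}}]\label{thm:split}
Let $(g,L)$ be compatible, and let $\chi=\chi_1\cdots\chi_k$ with monic factors that are pairwise coprime at $p$. Then, near $p$, we have $M=M_1\times\dots\times M_k$ and
\begin{equation}\label{glue}
L=\bigoplus_iL_i,\qquad g=\bigoplus_i h_i\prod_{j\ne i}\chi_j(L_i),
\end{equation}
where $(h_i,L_i)$ is a compatible pair on $M_i$ with characteristic polynomial $\chi_i$. Conversely, \eqref{glue} turns compatible pairs with disjoint spectra into a compatible pair. Moreover, $(g\,\varphi(L),L)$ is compatible for every analytic function $\varphi$ over $\K$ that is defined and nonzero on the spectrum of $L$.
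\end{Th}

The proof uses local tensor identities and the Frobenius theorem, and is the same over $\C$. Apply the theorem to the complexification of a real germ, with one factor for each eigenvalue $\lambda_i$ of $L(p)$. The splitting is canonical, so complex conjugation permutes the factors. Hence a real germ is given by \eqref{glue}, with a real block for each real $\lambda_i$, and a holomorphic block together with its conjugate for each pair $\lambda_i\ne\bar\lambda_i$.

After subtracting $\lambda_i$ from $L_i$, it remains to describe compatible germs over $\K$ with $L(p)$ nilpotent. We call them \emph{basic blocks}.

\subsection{Canonical forms for basic blocks}

For a basic block put $m=\dim\ker L(p)$. There are three cases:
\begin{enumerate}
\item $m=1$;
\item $m\ge2$ and $\rank L$ is constant near $p$;
\item $m\ge2$ and $\rank L$ is not constant near $p$. We then call $p$ a \emph{jump point}.
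\end{enumerate}

The first case is the gl-regular one and is known \cite[Theorems 1.2, 1.3]{BKM5}. Here $L$ can be any gl-regular operator with zero Nijenhuis torsion. It has a compatible metric $g_0$, given explicitly in companion coordinates. The compatible metrics are exactly the $g_0B$, where $B$ is invertible, commutes with $L$, and satisfies $B[L\xi,\xi]+L[\xi,B\xi]=[L\xi,B\xi]$ for all vector fields $\xi$. This covers holomorphic blocks as well, by gluing $(g,L+i)$ with its conjugate.

In the second case $p$ may still be singular. We obtain such blocks from pairs of smaller dimension. Let $(g',L')$ be a compatible germ at $p'\in M'$, with coordinates $z^1,\dots,z^r$, $r\ge0$. Choose a map $\Phi:(\K^m,0)\to(M',p')$ and a symmetric $m\times m$ matrix $h(y)$, $y\in\K^m$, such that
\begin{equation}\label{gamma}
\gamma(y)=\begin{pmatrix}g'L'&g'\,d\Phi\\ (g'\,d\Phi)^\top&h(y)\end{pmatrix}
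\end{equation}
is nondegenerate at $y=0$. Here $g'$ and $L'$ are evaluated at $\Phi(y)$. Put $C_{ij}^k=\partial_i(L')^k_j-\partial_j(L')^k_i$. For small $(x,y)\in\K^r\times\K^m$, solve the ODE
\begin{equation}\label{odeext}
\dot z=L'(z)x,\qquad \dot\eta^k=dx^k-C^k_{ij}(z)x^i\eta^j,\qquad z(0)=\Phi(y),\quad\eta(0)=0 .
\end{equation}
Let $\pi(x,y)=z(1)$, and let $e_1,\dots,e_r$ be the vector fields tangent to the leaves $y=\mathrm{const}$ and dual to $\eta^1(1),\dots,\eta^r(1)$. Define $L$ and $g$ by
\begin{equation}\label{ext}
Lv=\sum_i d\pi^i(v)\,e_i,\qquad
\Lie_{e_i}g=\pi^*(\partial_i\tr L')\,g+\pi^*\Lie_{\partial_i}g',\qquad g|_{x=0}=\gamma .
\end{equation}
We call $(g,L)$ an \emph{extension} of $(g',L')$.

\begin{Th}\label{thm:ext}
For all such data, the linear system for $g$ in \eqref{ext} has a unique solution. The pair $(g,L)$ is compatible, $\dim\ker L\equiv m$, and $\det(t-L)=t^m\,\pi^*\det(t-L')$.

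Conversely, every compatible germ with $\dim\ker L\equiv m\ge1$ is, in suitable coordinates, an extension of a canonically defined compatible pair on the local quotient $M/\ker L$.
\end{Th}

For invertible $L$, the corresponding operation is Sinjukov's transformation $g'=gL$, see \cite{Sin}.

\begin{Ex}
For $r=0$ we obtain an arbitrary metric with $L=0$. Iterated extensions of a point are the pairs with $L$ parallel and nilpotent, which were described in \cite{Bou}. For $g'=dz^2$, $L'=z$ and $p'=0$ we get $L=e\otimes e$ with $\nabla_ue=\frac12u$. This is a metric cone near a singular point, at which the radial field $e$ is null and nonzero.
\end{Ex}

We turn to the third case. Let $V$ be an $n$-dimensional space with a nondegenerate symmetric form $\langle\,,\rangle$. Take a nilpotent selfadjoint operator $A$, a vector $b\in V$ and a convergent power series $P(t)$. For a convergent series $f(t)$ and a selfadjoint $L$ close to $A$, put $G=(t-L)^{-1}$ and
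\begin{equation}\label{SR}
S_f(L)=\oint\frac{f}{\chi}\,G,\qquad R_f(L)(u,v)=-\oint\frac{f}{\chi}\,Gu\wedge Gv .
\end{equation}
Throughout, $\oint$ means $\frac1{2\pi i}\int(\cdots)\,dt$ over a small circle about $0$ that encloses the spectrum of $L$. Set $f=t^nP$. For small $x\in V$, solve the following ODE for operators $\mathsf L,J$ and a vector $\mathsf v$:
\begin{equation}\label{ode}
\begin{gathered}
\dot{\mathsf L}=x\odot\mathsf v,\qquad \dot{\mathsf v}=S_f(\mathsf L)x,\qquad \ddot Ju+R_f(\mathsf L)(Ju,x)x=0\quad(u\in V),\\
\mathsf L(0)=A,\qquad \mathsf v(0)=b,\qquad J(0)=0,\qquad \dot J(0)=\mathbf 1 .
\end{gathered}
\end{equation}
The \emph{model} $\mathcal M(A,b,P)$ is the germ at $0\in V$ of the pair
\begin{equation}\label{model}
g_x(u,v)=\langle J(1)u,J(1)v\rangle,\qquad L_x=J(1)^{-1}\,\mathsf L(1)\,J(1).
\end{equation}
Our curvature convention is $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$.

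\begin{Th}\label{thm:model}
For all $A,b,P$, the model $\mathcal M(A,b,P)$ is compatible. Up to isomorphism, it is the only compatible germ with
\begin{equation}\label{struct}
L(0)=A,\qquad\Lambda(0)=b,\qquad\nabla\Lambda=S_f(L),\qquad R=R_f(L).
\end{equation}
The rank of $L$ is nonconstant near $0$ if and only if
\begin{equation}\label{jump}
\text{no vector $w\in V$ satisfies both } Aw=b \text{ and } \langle b,w\rangle=P(0).
\end{equation}
\end{Th}

\begin{Th}\label{thm:jump}
Let $p$ be a jump point of a basic block. Then, in normal coordinates at $p$, the pair $(g,L)$ equals $\mathcal M(L(p),\Lambda(p),P)$ for a unique convergent series $P$.

Thus isomorphism classes of basic blocks at jump points correspond bijectively to the data $(V,A,b,P)$ that satisfy $\dim\ker A\ge2$ and \eqref{jump}, taken up to linear isometries.
\end{Th}

\begin{Ex}
For constant $P$ the model is flat and $L=A+x\odot b+P\,x\otimes x$. The models with $A=0$ and $(b,P(0))\ne(0,0)$ give, in each dimension $n\ge2$, all germs with $L(p)=0$ and $L\not\equiv0$. For $n=2$ and indefinite $g$, these are the germs of types (C1)--(C4) in \cite{AB}.
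\end{Ex}

Curvature operators of the form \eqref{SR} are known as sectional operators. Their relation to geodesic equivalence is explained in \cite{BT,Bol}. Our construction of the models from structure equations follows the method that Bryant used for Bochner--K\"ahler metrics \cite{Bry}.

The three cases combine into the main result.

\begin{Th}\label{thm:main}
Let $g,\bar g$ be real-analytic geodesically equivalent metrics of any dimension and signatures, and let $p$ be any point. Near $p$, the pair $(g,L)$ is given by \eqref{glue}, where each basic block $(h_i,L_i-\lambda_i)$ is obtained by finitely many (possibly zero) extensions from one of the following:
\begin{enumerate}
\item a point;
\item a gl-regular basic block;
\item a model $\mathcal M(A,b,P)$ with $\dim\ker A\ge2$ that satisfies \eqref{jump}.
\end{enumerate}
Conversely, every pair constructed in this way is compatible.
\end{Th}

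\begin{proof}
Split the germ by Theorem \ref{thm:split}. As long as a block belongs to the second case, replace it by its quotient from Theorem \ref{thm:ext}, which is a basic block of smaller dimension. The process ends at a point, at a gl-regular block, or at a jump point, where Theorem \ref{thm:jump} applies. The converse follows from Theorems \ref{thm:split}, \ref{thm:ext} and \ref{thm:model}.
\end{proof}

\subsection{Perspectives and first applications}

For most jump points, the normal form can be written without solving an ODE.

\begin{Cor}\label{cor:flat}
In Theorem \ref{thm:jump}, suppose that $P(0)\ne0$ or that $\langle A^kb,b\rangle\ne0$ for some $k\ge0$. Then there are coordinates $x$ in which
$$g=g_0\,\varphi(L),\qquad L=A+x\odot b_0+\varepsilon\,x\otimes x .$$
Here $g_0$ is a constant metric, the products $\odot,\otimes$ refer to $g_0$, the vector $b_0$ is constant, $\varepsilon\in\{0,1\}$, and $\varphi$ is analytic with $\varphi(0)\ne0$.
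\end{Cor}

\begin{Cor}\label{cor:kill}
Let $(g,L)$ be real-analytic and compatible. Let $\lambda\in\R$ be an eigenvalue of $L(p)$ of geometric multiplicity $m\ge3$, and suppose that $\rank(L-\lambda)$ is not constant near $p$. Then $g$ has at least $\binom{m-1}2$ linearly independent local Killing fields that vanish at $p$ and preserve $L$.
\end{Cor}

Our description has two limitations. First, we give complete invariants only at jump points, since the data $(\Phi,h)$ of an extension depend on the choice of a transversal and of coordinates.

Second, the results of \cite{BM15} hold for smooth metrics, whereas Theorem \ref{thm:jump} needs analyticity. Take the Minkowski plane with $L=x\otimes x$. Inside the future cone, replace $-d\tau^2+\tau^2d\theta^2$ by $-d\tau^2+r(\tau)^2d\theta^2$ and $L$ by $r^2\partial_\tau\otimes\partial_\tau$, where $r(\tau)-\tau$ is flat at $0$. The result is a smooth compatible pair with the same Taylor series at the origin. We do not treat the smooth problem.

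\section{Proof of Theorem \ref{thm:ext}: case of constant rank}

\subsection{Cartan's lemma and some identities}

We use Cartan's generalisation of Lie's third theorem, see \cite[Appendix]{Bry}, in the following form.

\begin{Lemma}\label{cartan}
Suppose that the equations
\begin{equation}\label{cart}
dz=X_i(z)\,\eta^i,\qquad d\eta^k=-\tfrac12C^k_{ij}(z)\,\eta^i\wedge\eta^j
\end{equation}
are formally closed, that is, they imply $d^2z=0$ and $d^2\eta=0$ identically. Then the time-one solution of
$$\dot z=x^iX_i(z),\qquad\dot\eta^k=dx^k-C_{ij}^k(z)x^i\eta^j,\qquad z(0)=z_0,\quad\eta(0)=0$$
satisfies \eqref{cart} near $x=0$, and $\eta=dx$ at $x=0$. Every solution of \eqref{cart} in which $\eta$ is a coframe has this form in the exponential coordinates of the dual frame.
\end{Lemma}

\begin{proof}
By formal closedness, the forms $dz-X_i\eta^i$ and $d\eta^k+\frac12C^k_{ij}\eta^i\wedge\eta^j$ satisfy a homogeneous linear ODE in time. They vanish at time zero, hence always. For the last claim, pull \eqref{cart} back by $(s,x)\mapsto sx$ and take the $ds$-components.
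\end{proof}

For a compatible pair put $\tau=\tr L$, $\xi^\flat=g(\xi,\cdot)$ and $[\xi,\zeta]_L=[L\xi,\zeta]+[\xi,L\zeta]-L[\xi,\zeta]$. Equation \eqref{main} gives
\begin{equation}\label{br}
[\xi,\zeta]_L=\nabla_{L\xi}\zeta-\nabla_{L\zeta}\xi+\langle\Lambda,\zeta\rangle\xi-\langle\Lambda,\xi\rangle\zeta .
\end{equation}

\begin{Lemma}
For all vector fields $\xi,\zeta$,
\begin{gather}
[L\xi,L\zeta]=L[\xi,\zeta]_L,\label{i1}\\
\Lie_{L\xi}(\zeta^\flat)-[\xi,\zeta]_L^\flat=(\xi\tau)\,\zeta^\flat+(\Lie_\xi g)(L\zeta,\cdot),\label{i2}\\
(L\xi)(\zeta\tau)-(L\zeta)(\xi\tau)=[\xi,\zeta]_L\,\tau,\label{i3}\\
(\Lie_{L\xi}-\xi\tau)\Lie_\zeta g-(\Lie_{L\zeta}-\zeta\tau)\Lie_\xi g=\Lie_{[\xi,\zeta]_L}\,g.\label{i4}
\end{gather}
\end{Lemma}

\begin{proof}
The first two identities follow by substituting \eqref{br} and $\nabla_u(L\xi)=\langle\Lambda,\xi\rangle u+\langle u,\xi\rangle\Lambda+L\nabla_u\xi$. (The first is the vanishing of the Nijenhuis torsion \cite{BM03}.)

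Under $L\mapsto L+\varepsilon$ the other two identities are polynomial in $\varepsilon$, so we may assume that $L$ is invertible. Then \eqref{main} gives $\xi\tau=(L\xi)(\ln\det L)$, so \eqref{i3} follows from \eqref{i1}. Hence the operators $T_\xi=\Lie_{L\xi}-\xi\tau$ satisfy $[T_\xi,T_\zeta]=T_{[\xi,\zeta]_L}$. Identity \eqref{i2} says that $T_\xi(gL^{-1})=\Lie_\xi g$. Applying the commutation relation to $gL^{-1}$ gives \eqref{i4}.
\end{proof}

\subsection{Construction of the extension}

Now let $\tau=\tr L'$. We identify functions on $M'$ with their pullbacks. We have $[\partial_i,\partial_j]_{L'}=C^k_{ij}\partial_k$.

The system \eqref{cart} with $X_i=L'\partial_i$ is formally closed. Indeed, replacing $L'$ by $L'+\varepsilon$ does not change $C^k_{ij}$. When $L'+\varepsilon$ is invertible, the system has the solution $\eta=(L'+\varepsilon)^{-1}dz$, by \eqref{i1}. So the closedness identities, which are polynomial in $\varepsilon$, hold for generic $\varepsilon$ and hence for $\varepsilon=0$.

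For a vector field $\xi=\xi^i\partial_i$ on $M'$ put $\hat\xi=\xi^ie_i$. By Lemma \ref{cartan},
$$\pi_*\hat\xi=L'\xi,\qquad[\hat\xi,\hat\zeta]=\widehat{[\xi,\zeta]_{L'}} .$$
At $x=0$ we have $e_i=\partial/\partial x^i$ and $d\pi=L'dx+d\Phi$. Thus the first $r$ rows of $\gamma$ form the matrix $g'd\pi$, and $\pi$ is a submersion. It follows that $\ker L=\ker d\pi$ has dimension $m$. The relation $\pi_*L=L'\pi_*$ gives the formula for $\det(t-L)$.

Let $\mathcal A$ be the set of symmetric tensor fields $g$ such that $g(\hat\xi,\cdot)=\pi^*\xi^\flat$ for all $\xi$. It is nonempty because $g'L'$ is symmetric. Its elements differ by arbitrary symmetric tensors $k_{\alpha\beta}\,dy^\alpha dy^\beta$. Fix $g_0\in\mathcal A$ and put
$$\hat T_\xi=\Lie_{\hat\xi}-\xi\tau,\qquad\Delta_\xi=\hat T_\xi g_0-\pi^*\Lie_\xi g' .$$
Since $g_0\in\mathcal A$, the map $\xi\mapsto\Delta_\xi$ is linear over functions on $M'$. By \eqref{i2}, $\Delta_\xi(\hat\zeta,\cdot)=0$, so $\Delta_\xi$ has only $dy^\alpha dy^\beta$-components. By \eqref{i3} and \eqref{i4},
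\begin{equation}\label{frob}
[\hat T_\xi,\hat T_\zeta]=\hat T_{[\xi,\zeta]_{L'}},\qquad \hat T_\xi\Delta_\zeta-\hat T_\zeta\Delta_\xi=\Delta_{[\xi,\zeta]_{L'}} .
\end{equation}
For $g=g_0+k_{\alpha\beta}\,dy^\alpha dy^\beta$, the equations in \eqref{ext} become
$$e_i(k_{\alpha\beta})-(\partial_i\tau)\,k_{\alpha\beta}=-(\Delta_{\partial_i})_{\alpha\beta}.$$
The Frobenius conditions for this system on the leaves $y=\mathrm{const}$ are \eqref{frob}. Along $x=0$, the form $\gamma$ satisfies the condition that defines $\mathcal A$. So \eqref{ext} has a solution $g\in\mathcal A$. It is unique, because $g$ obeys a linear ODE along the flow of each constant combination of the $e_i$.

It remains to check \eqref{main}. Let $F$ be a function on $M'$ and $\xi=\grad'F$. Then $\hat\xi=\grad\pi^*F$, and the equation $\hat T_\xi g=\pi^*\Lie_\xi g'$ reads
$$\Hess\pi^*F-\pi^*\Hess'F=dF(\Lambda')\,g .$$
As $F$ is arbitrary, the second fundamental form of the map $\pi$ is
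\begin{equation}\label{second}
(\nabla d\pi)(u,v)=\langle u,v\rangle\,\Lambda' .
\end{equation}
Finally, $gL=\pi^*g'$ because $g\in\mathcal A$. So $L$ is selfadjoint. Differentiating $gL=\pi^*g'$ and using \eqref{second} gives \eqref{main} with $\Lambda=\widehat{\Lambda'}$.

\subsection{The quotient by the kernel}

Let $(g,L)$ be compatible with $\dim\ker L\equiv m\ge1$, and let $k$ be a section of $\ker L$. Differentiating $Lk=0$ gives $\langle\Lambda,k\rangle u+\langle u,k\rangle\Lambda+L\nabla_uk=0$. Pairing with $k$ gives $\langle\Lambda,k\rangle\langle u,k\rangle=0$ for all $u$. Hence
\begin{equation}\label{ker}
\langle\Lambda,k\rangle=0,\qquad L\nabla_uk=-\langle u,k\rangle\Lambda .
\end{equation}
By \eqref{main} and \eqref{ker}, the distribution $\ker L$ is integrable, $\Lie_k(gL)=0$, and
$$(\Lie_kL)v=\langle\Lambda,v\rangle k-\nabla_{Lv}k\in\ker L .$$
So the local quotient $\pi:M\to M'$ carries a metric $g'$ and a selfadjoint operator $L'$ with $gL=\pi^*g'$ and $\pi_*L=L'\pi_*$.

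Let $\iota:\pi^*TM'\to TM$ be the adjoint of $\pi_*$, and let $\Lambda'=\frac12\grad'\tr L'$. Then $\iota\pi_*=L$, $\pi_*\iota=L'$ and $\Lambda=\iota\Lambda'$. The expression
$$g'\bigl((\nabla d\pi)(u,v)-\langle u,v\rangle\Lambda',\ \pi_*w\bigr)$$
is symmetric in $u,v$. By \eqref{main} it is skew in $v,w$. Hence it vanishes, and \eqref{second} holds. The adjoint of \eqref{second} is $(\nabla_u\iota)\xi=g'(\Lambda',\xi)u$. Differentiating $L'=\pi_*\iota$ now gives $\nabla'_{\pi_*u}L'=\pi_*u\odot\Lambda'$, so $(g',L')$ is compatible.

For $\hat\xi=\iota\xi$ we obtain $\nabla_u\hat\xi=g'(\Lambda',\xi)u+\iota\nabla'_{\pi_*u}\xi$. Together with \eqref{br}, this shows that the independent fields $e_i=\iota\partial_i$ satisfy $[e_i,e_j]=C_{ij}^ke_k$ and the differential equations in \eqref{ext}. Also $\pi_*e_i=L'\partial_i$.

Take a transversal to $\Image L$ through $p$, with coordinates $y$. Let $\Phi$ and $h$ be the restrictions of $\pi$ and $g$ to it. Assign the coordinates $(x,y)$ to the image of $y$ under the time-one flow of $x^ie_i$. Then $g|_{x=0}$ is \eqref{gamma}, and by Lemma \ref{cartan} the map $\pi$ and the fields $e_i$ are given by \eqref{odeext}. \qed

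\section{Proof of Theorem \ref{thm:model}: existence of the models}

Put $Z=G\Lambda$. The rule \eqref{main} gives
\begin{equation}\label{dG}
\nabla_uG=Gu\odot Z,\qquad u(\chi)=-2\chi\langle Z,u\rangle .
\end{equation}

\begin{Lemma}\label{closed}
The tensor $R_f$ has the algebraic symmetries of a curvature tensor. If derivatives are computed by the rule \eqref{main}, then
\begin{gather}
[R_f(u,v),L]=v\odot S_fu-u\odot S_fv,\label{c1}\\
(\nabla_uS_f)v-(\nabla_vS_f)u=R_f(u,v)\Lambda,\label{c2}\\
\textstyle\sum_{\rm cyc}(\nabla_wR_f)(u,v)=0.\label{c3}
\end{gather}
\end{Lemma}

\begin{proof}
We check the claims for the integrands. The symmetries hold because $G$ is selfadjoint. For $X=u\wedge v$ we have $Gu\wedge Gv=GXG$ and $[GXG,L]=[X,G]=u\odot Gv-v\odot Gu$. This gives \eqref{c1}.

By \eqref{dG},
$$\chi\,\nabla_u(G/\chi)\,v=2\langle Z,u\rangle Gv+\langle Z,v\rangle Gu+\langle Gu,v\rangle Z .$$
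Subtracting the same expression with $u,v$ interchanged leaves $-(Gu\wedge Gv)\Lambda$. This gives \eqref{c2}.

Finally, $\chi$ times the derivative along $w$ of the tensor $Gu\wedge Gv/\chi$ equals
$$2\langle Z,w\rangle Gu\wedge Gv-\langle Z,u\rangle Gv\wedge Gw-\langle Z,v\rangle Gw\wedge Gu+Z\wedge\bigl(\langle Gw,u\rangle Gv-\langle Gw,v\rangle Gu\bigr).$$
Its cyclic sum is zero.
\end{proof}

Consider the following equations on a $V$-valued form $\theta$, an $\mathfrak{so}(V)$-valued form $\omega$, a selfadjoint operator $L$ and a vector $\Lambda$:
\begin{align*}
d\theta+\omega\wedge\theta&=0,& dL+[\omega,L]&=\theta\odot\Lambda,\\
d\omega+\omega\wedge\omega&=\Omega,& d\Lambda+\omega\Lambda&=S_f(L)\theta,
\end{align*}
where $\Omega(u,v)=R_f(L)(\theta u,\theta v)$. They are formally closed. Indeed, in $d^2$ the terms containing $\omega$ cancel because $S_f$ and $R_f$ are $O(V)$-equivariant. The other terms vanish by the first Bianchi identity for $R_f$ and by \eqref{c1}--\eqref{c3}.

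Lemma \ref{cartan} gives a solution with coframe $(\theta,\omega)$ and initial value $(L,\Lambda)=(A,b)$. Restrict it to a submanifold through the origin on which $\theta$ is a coframe. Then $\omega$ is the Levi-Civita connection of $g=\langle\theta,\theta\rangle$, and $(g,L)$ is a compatible pair that satisfies \eqref{struct}.

For any such pair, use a parallel frame along the geodesic with initial velocity $x$. The equations for $L$ and $\Lambda$, together with the Jacobi equation, become \eqref{ode}. The operator $J(1)$ is the differential of the exponential map at $x$. So in normal coordinates the pair equals \eqref{model}. This proves compatibility and uniqueness.

To study the rank, put $\mu=\oint f/(t\chi)$ and $T=\oint fG/(t\chi)$. From $tG=\mathbf 1+LG$ and \eqref{dG} we get
$$S_f=\mu+LT,\qquad\grad\mu=2T\Lambda,\qquad\mu(0)=P(0).$$
Therefore, on $TM\oplus\K$,
$$\nabla_u\mathbf L=B_u\mathbf L+\mathbf LB_u^*,\qquad\text{where}\quad
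\mathbf L=\begin{pmatrix}L&\Lambda\\ \Lambda^\flat&\mu\end{pmatrix},\quad
B_u=\begin{pmatrix}0&u\\ (Tu)^\flat&0\end{pmatrix}.$$
So $\mathbf L$ changes by congruence along curves and has constant rank. If \eqref{jump} fails, this rank is $\rank A$. Then $\rank L\le\rank A$ everywhere, and $\rank L$ is constant near $0$ by semicontinuity.

Conversely, let $\rank L$ be constant. By \eqref{ker}, $b\perp\ker A$, so $b=Aw$ for some $w$. Differentiating $\langle\Lambda,k\rangle=0$ at the origin and using \eqref{ker} again gives $(P(0)-\langle b,w\rangle)\langle u,k\rangle=0$ for all $u$ and all $k\in\ker A$. Thus \eqref{jump} fails. \qed

\section{Proof of Theorem \ref{thm:jump}: case of a jump point}

Put $S=\nabla\Lambda$ and $\rho=\langle G\Lambda,\Lambda\rangle$. The theorem will follow from the next statement.

\begin{proposition}\label{key}
Let $p$ be a jump point. There is a unique convergent series $f(t)$ such that $f/\chi-\rho$ is analytic at $(x,t)=(p,0)$. For this series, $S=S_f(L)$ and $R=R_f(L)$.
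\end{proposition}

It suffices to prove this over $\C$, since uniqueness makes $f$ real for a real germ. We work in a small connected neighbourhood of $p$. ``Generic'' means belonging to a suitable open dense subset of it. The symbols $d$, $\grad$, $\Hess$ refer to $x$, with $t$ fixed.

The idea is as follows. The hypersurface formed by the nonconstant eigenvalues in $M\times\C$ turns out to be a double cover. This forces all these eigenvalues to be governed by one function $f$. The Bianchi identity then determines the rest of the curvature.

\subsection{The characteristic polynomial near a jump point}

Let $E$ be the radial vector field $x^i\partial_i$ of normal coordinates at $p$.

\begin{Lemma}\label{radial}
At a generic point $x$, the vector $E$ is orthogonal to $\ker L(x)$.
\end{Lemma}

\begin{proof}
At a generic point, $\dim\ker L(x)\le m-1$. Identify $T_xM$ with $T_pM$ by parallel transport along the radial geodesic. Integrating \eqref{main} gives $L(x)=L(p)+E\odot w$ for some $w$. So $\langle L(x)\cdot,\cdot\rangle$ and $\langle L(p)\cdot,\cdot\rangle$ have the same restriction to the hyperplane $E^\perp$. The radical of this restriction contains $E^\perp\cap\ker L(p)$ and so has dimension at least $m-1$.

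Suppose that $E$ is not orthogonal to $\ker L(x)$, that is, $E\notin\Image L(x)$. A vector $u$ of the radical satisfies $L(x)u\in\C E$, hence $L(x)u=0$. Then the radical lies in $E^\perp\cap\ker L(x)$, which has dimension at most $m-2$. This is a contradiction.
\end{proof}

Write $\chi=t^c\psi$, where $\psi$ is a monic polynomial in $t$ and $\psi_0:=\psi|_{t=0}\not\equiv0$. Its degree is positive, since otherwise $\tr L=0$, so that $L$ is parallel and has constant rank. As $L(p)$ is nilpotent, $\psi_0(p)=0$.

A root of $\psi$ that is constant on an open set is also a root at $p$. It would thus be zero, which is excluded. So near a generic point the roots of $\psi$ are nonzero analytic functions with nonzero differentials. In particular,
\begin{equation}\label{uniq}
\text{if $f(t)/\chi$ is analytic at $(p,0)$, then $f=0$,}
\end{equation}
because $f$ must vanish at these roots. This is the uniqueness in Proposition \ref{key}.

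From \eqref{dG} we get
\begin{equation}\label{dZ}
\grad\psi=-2\psi Z,\qquad\nabla Z=G(\rho+S)+Z\otimes Z .
\end{equation}
The fields $Z$ and $\Lambda$ are gradients, so $GS$ and $S$ are selfadjoint. Hence $S$ commutes with $L$.

The function $F=\psi\rho=-\frac12\langle\grad\psi,\Lambda\rangle$ is polynomial in $t$. Since $\grad\rho=2SZ+2\rho Z$, we have
\begin{equation}\label{dF}
\grad F=-S\grad\psi .
\end{equation}
Let $\ell$ be the least integer for which
$$K=t^\ell\psi\,G=t^{\ell-c}\adj(t-L)$$
is polynomial in $t$. Then $K_0:=K|_{t=0}\not\equiv0$. Also $\ell\ge0$, because $(t-L)K=t^\ell\psi$. Formulas \eqref{dG} and \eqref{dZ} give
\begin{gather}
\psi\nabla_uK=u(\psi)K-\tfrac12Ku\odot\grad\psi,\label{dK}\\
t^\ell\bigl(\grad\psi\otimes\grad\psi-2\psi\Hess\psi\bigr)=4K(F+\psi S).\label{hess}
\end{gather}
By \eqref{dK}, $\langle(\nabla_uK)u,u\rangle=0$. So $K$ is a Killing tensor for each $t$. These are the integrals of Matveev and Topalov \cite{MT}, divided by a power of $t$.

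\begin{Lemma}\label{K0}
$K_0(p)=0$, but $K_0$ does not vanish identically on any hypersurface.
\end{Lemma}

\begin{proof}
If $\ell=0$, then $LK_0=-\psi_0$, so $c=0$ and $K_0=\adj(-L)$. This vanishes at $p$ because $m\ge2$. If $\ell>0$, then $LK_0=0$. Lemma \ref{radial} gives $K_0E\equiv0$, and the linear part of this identity is $K_0(p)=0$.

For the second claim we argue as in \cite[\S2]{BM15}. If $K_0$ vanishes on a hypersurface, then the integral $\langle K_0\dot\gamma,\dot\gamma\rangle$ vanishes on all geodesics that cross its smooth part transversally. Their velocities fill an open subset of $TM$. So $K_0\equiv0$, a contradiction.
\end{proof}

\begin{Lemma}\label{order}
The function $\psi_0$ vanishes at $p$ to order exactly two.
\end{Lemma}

\begin{proof}
Let $k(x)$ and $\phi(x)$ be the lowest homogeneous terms of $K_0$ and $\psi_0$ in normal coordinates, of degrees $j\ge1$ and $N\ge1$. Put $w=k(x)x$. All operations in this proof refer to the constant metric $g(p)$.

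The tensor $k$ is Killing. Hence $j\langle w,x\rangle=\langle(\partial_xk)x,x\rangle=0$. The polarised Killing equation on the vectors $x,u,v$ reads
\begin{equation}\label{o1}
(j-2)\langle ku,v\rangle+\langle\partial_uw,v\rangle+\langle\partial_vw,u\rangle=0 .
\end{equation}
The lowest term of \eqref{dK} for $t=0$ and $u=x$ is
\begin{equation}\label{o2}
2(N-j)\,\phi\,k=w\odot\grad\phi .
\end{equation}
If $w\equiv0$, these equations give $j=2$ and $N=j$. Suppose $w\not\equiv0$. Setting $v=x$ in \eqref{o1} gives $(2j-2)w=0$, so $j=1$. Applying \eqref{o2} to $x$ gives $(N-2j)\phi\,w=0$, so $N=2$.
\end{proof}

Choose coordinates $x=(x^1,y)$ so that $\psi_0$ has order two on the $x^1$-axis. By Weierstrass preparation and completing the square,
\begin{equation}\label{prep}
\psi=U\cdot\bigl(s^2-D(y,t)\bigr),\qquad s=x^1+s_0(y,t),
\end{equation}
where $U$ is a unit and $s_0,D$ vanish at the origin. The functions $(s,y,t)$ are coordinates on $M\times\C$ near $(p,0)$. Let $Q=\{\psi=0\}$. We construct $f$ and prove $S=S_f(L)$ separately for $D\not\equiv0$ and $D\equiv0$.

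At a generic point, $\Pi=\Res_{t=0}G$ denotes the projector onto the generalised kernel of $L$. Near such a point $Z$ and $\rho$ have no pole at $t=0$, by \eqref{dZ}. Taking residues in $Z=G\Lambda$ and in \eqref{dZ} gives
\begin{equation}\label{Pi}
\Pi\Lambda=0,\qquad S\Pi=-\Res_{t=0}\rho\,G .
\end{equation}

\subsection{The case $D\not\equiv0$: simple eigenvalues}

Here $\psi$ has no multiple factors, so its roots are simple at generic points. By Weierstrass division,
$$F=F_0(y,t)+F_1(y,t)\,s-\psi H,$$
with $F_0,F_1,H$ analytic. On $Q$, equation \eqref{hess} becomes
\begin{equation}\label{onQ}
t^\ell\grad\psi\otimes\grad\psi=4FK .
\end{equation}
At points of $Q$ with $tD\ne0$ we have $\grad\psi\ne0$. As $S$ commutes with $K$, \eqref{onQ} shows that $\grad\psi$ is an eigenvector of $S$. By \eqref{dF}, $dF$ is then proportional to $d\psi$. So for fixed $t$ the function $F$ is constant on each local branch $s=\pm\sqrt D$. In other words, $F_0\pm F_1\sqrt D$ do not depend on $y$. Hence $F_0$ and $F_1^2D$ are functions of $t$ alone.

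We claim that $F_1=0$. Otherwise $D$ divides a nonzero function of $t$, so $D=t^k\delta^2$ with $k\ge1$ and $\delta$ a unit. Consider the branch of $Q$ given by $t=z^2$, $s=z^k\delta$, with parameters $(y,z)$. On this branch $F$ depends on $z$ only, and
$$\grad\psi=z^k\alpha,\qquad\alpha=U\bigl(2\delta\grad s-z^k\grad\delta^2\bigr),\qquad\alpha(0)\ne0 .$$
By \eqref{onQ}, on this branch $K=z^N\cdot\text{unit}\cdot\alpha\otimes\alpha$ for some integer $N$. Since $K$ is analytic and $K_0(p)=0$, we have $N>0$. But then $K_0$ vanishes on the hypersurface $s|_{t=0}=0$, contrary to Lemma \ref{K0}.

Thus $F_0(t)=F+\psi H$. Put $f=t^cF_0$. Then $f/\chi=\rho+H$, as required. The function $\rho\,G$ is rational in $t$ and is $O(t^{-2})$ at infinity, so $\oint\rho\,G=0$. Therefore $S_f(L)=H(L)$.

Differentiating $F_0(t)=F+\psi H$ and using \eqref{dF}, we find $S\grad\psi=H\grad\psi$ on $Q$. At a generic point, for each root $t$ of $\psi$, the vector $\grad\psi$ is nonzero. It spans the $t$-eigenspace of $L$, since $(t-L)\grad\psi=-2\psi\Lambda$. So $S-H(L)$ vanishes on these eigenspaces, and \eqref{Pi} gives
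$$S-H(L)=-\Res_{t=0}(\rho+H)G=-\Res_{t=0}\frac{F_0K}{t^\ell\psi^2}.$$
Suppose that $F_0=at^\nu+\cdots$ with $a\ne0$ and $\nu<\ell$. Multiplying this residue by $L$ amounts to multiplying the expression under it by $t$. Hence
$$L^{\ell-1-\nu}\bigl(S-H(L)\bigr)=-a\,K_0/\psi_0^2 .$$
The left side is analytic near $p$. So $K_0$ vanishes on the hypersurface $\psi_0=0$, again contrary to Lemma \ref{K0}. Thus $t^\ell$ divides $F_0$, the residue is zero, and $S=S_f(L)$.

\subsection{The case $D\equiv0$: Jordan blocks of size two}

We show that $\rho=0$ and $S=0$, so that we can take $f=0$.

By Weierstrass preparation in $t$, we have $\psi=q^2$, where $q=\text{unit}\cdot s$ is a monic polynomial in $t$. The hypersurface $Q$ is smooth, with coordinates $(y,t)$, and $dq\ne0$ on it. The roots of $q$ are simple at generic points. By Lemma \ref{K0}, $K=t^{\ell-c}\adj(t-L)$ does not vanish identically on $Q$. Hence at a generic point each root of $q$ carries a single $2\times2$ Jordan block of $L$.

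Since $G\Lambda=Z=-\grad q/q$ has simple poles, $\Lambda$ is a sum of eigenvectors of these blocks. They are null and mutually orthogonal, so $\rho=0$. Now \eqref{Pi} gives $S\Pi=0$, and \eqref{dZ} becomes
$$\Hess q=-q\,GS .$$
On a block $L=\lambda+N$ we have $G=(t-\lambda)^{-1}+(t-\lambda)^{-2}N$. The left side has no pole at $t=\lambda$, so $NS=0$. As $S$ commutes with $N$, we get $S=\sigma N$ on this block, for some function $\sigma$. At $t=\lambda$, with $N$ extended by zero and $q_t=\partial q/\partial t$,
\begin{equation}\label{sig}
\Hess q=-q_t\,\sigma N,\qquad K=t^\ell q_t^2\,N .
\end{equation}
Here $N$ is a multiple of $\grad q\otimes\grad q$. Since $dq\ne0$, there are analytic functions $\beta,\kappa$ on all of $Q$ such that, on $Q$,
$$\Hess q=\beta\,\grad q\otimes\grad q,\qquad K=\kappa\,\grad q\otimes\grad q .$$

We compute $\beta^2\kappa$ near a generic point. Split off the block of $\lambda$ by Theorem \ref{thm:split}. In null coordinates $(\xi,\lambda)$ it has the form $h_1=2a\,d\xi\,d\lambda$, $N\partial_\lambda=a_1\partial_\xi$, and \eqref{main} reads $(aa_1)_\xi=2a$, $(a_1/a)_\lambda=0$. After a change of $\xi$ we get $a_1=a=\xi+h(\lambda)$. This is the normal form of \cite[\S1.3]{BM15} for $n=2$.

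Write $q=(t-\lambda)r(t)$ and $\chi_2=t^cr^2$. The coefficients of $r$ do not depend on $\xi,\lambda$. By \eqref{glue},
$$g_{\xi\xi}=0,\qquad g_{\xi\lambda}=a\chi_2(\lambda),\qquad g_{\lambda\lambda}=a^2\chi_2'(\lambda),\qquad
\Gamma^\lambda_{\lambda\lambda}=\frac{\partial_\lambda g_{\xi\lambda}-\frac12\partial_\xi g_{\lambda\lambda}}{g_{\xi\lambda}}=\frac{h'}a .$$
At $t=\lambda$ we therefore have
$$\partial_\lambda q=-r,\qquad\Hess q\,(\partial_\lambda,\partial_\lambda)=rh'/a,\qquad\langle K\partial_\lambda,\partial_\lambda\rangle=t^{\ell+c}r^4a^2 .$$
Thus $\beta=h'/(ra)$, $\kappa=t^{\ell+c}r^2a^2$, and $\beta^2\kappa=t^{\ell+c}h'(t)^2$.

By analyticity, $\beta^2\kappa$ is a function of $t$ alone on all of $Q$. If it is nonzero, then $\kappa=t^j\cdot\text{unit}$ with $j\ge0$. For $j=0$ this contradicts the first claim of Lemma \ref{K0}, and for $j>0$ the second. Since $\kappa\not\equiv0$, we conclude that $\beta=0$. By \eqref{sig}, $\sigma=0$ on every block. Hence $S=0$.

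\subsection{The curvature tensor}

In both cases $S=S_f(L)$, and at generic points each nonzero eigenvalue of $L$ has a single Jordan block. Put $W=R-R_f(L)$. The Ricci identity for \eqref{main} is
$$[R(u,v),L]=v\odot Su-u\odot Sv .$$
So by Lemma \ref{closed}, $W$ has the algebraic symmetries of a curvature tensor, $[W(u,v),L]=0$, and $d^\nabla W=0$.

An operator that commutes with a selfadjoint Jordan block is a polynomial in it, hence is selfadjoint. So at generic points the skew operator $W(u,v)$ vanishes on the root spaces of the nonzero eigenvalues. With \eqref{Pi}, this gives $L^nW=0$ and $W(u,v)\Lambda=0$ everywhere.

The tensors $W_k=L^kW$ have skew-adjoint values, satisfy the first Bianchi identity, and annihilate $\Lambda$. In particular, they have all the algebraic symmetries of a curvature tensor. They also satisfy $d^\nabla W_k=0$. Indeed, if this holds for $k$, then \eqref{main} gives
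$$d^\nabla W_{k+1}(u,v,w)=\sum_{\rm cyc}(w\odot\Lambda)W_k(u,v)=-\sum_{\rm cyc}\bigl(w\otimes W_k(u,v)\Lambda+\Lambda\otimes W_k(u,v)w\bigr)=0 .$$

Suppose that $W\not\equiv0$, and take the largest $k$ with $W_k\not\equiv0$. Then the image of $W_k(u,v)$ lies in $\ker L$. By Lemma \ref{radial} and continuity, $\langle W_k(u,v)w,E\rangle\equiv0$. By the pair symmetry, $W_k(E,\cdot)=0$.

In a frame that is parallel along radial geodesics, the connection form satisfies $\omega(E)=0$. Regard $W_k$ as a matrix of 2-forms in this frame. Then
$$\Lie_EW_k=i_E\,dW_k=-i_E(\omega\wedge W_k-W_k\wedge\omega)=0 .$$
But $\Lie_E$ multiplies a 2-form with homogeneous coefficients of degree $j$ by $j+2$. So $W_k=0$, a contradiction. This proves Proposition \ref{key}.

\subsection{End of the proof}

Write $f$ as $t^nP$ plus a polynomial of degree less than $n$. The polynomial does not contribute to \eqref{SR}, since its integrands are rational and $O(t^{-2})$ at infinity. By Proposition \ref{key} and the proof of Theorem \ref{thm:model}, the pair $(g,L)$ equals $\mathcal M(L(p),\Lambda(p),P)$ in normal coordinates.

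Suppose that $\tilde P$ is another such series, and put $f_*=t^n(P-\tilde P)$. Then $S_{f_*}(L)\equiv0$. The functions $I_k=\oint t^kf_*/\chi$, $k\ge0$, vanish at $p$. From \eqref{dG} and $t^kG=L^kG+\sum_{i<k}t^iL^{k-1-i}$ we get
$$\grad I_k=2\sum_{i<k}I_i\,L^{k-1-i}\Lambda .$$
By induction, all $I_k$ vanish identically. So $f_*/\chi$ has no poles inside the contour, and $f_*=0$ by \eqref{uniq}. Thus $P$ is unique.

An isomorphism of germs therefore preserves $P$, and its differential is a linear isometry that matches the data $A,b$. Conversely, \eqref{ode} and \eqref{model} are equivariant under linear isometries. By Theorem \ref{thm:model}, the origin of a model is a jump point exactly when $\dim\ker A\ge2$ and \eqref{jump} holds. \qed

\section{Applications}

\subsection{Proof of Corollary \ref{cor:flat}}

At $x=p$, Proposition \ref{key} gives
$$f=t^n\Bigl(P(t)+\sum_{k\ge0}\langle A^kb,b\rangle\,t^{-k-1}\Bigr).$$
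By the hypothesis, $f=t^j/\varphi(t)$ with $j\le n$ and $\varphi(0)\ne0$. The metric $g_0=g\,\varphi(L)^{-1}$ is compatible with $L$ by Theorem \ref{thm:split}. Its vector field is $\Lambda_0=\varphi(L)\Lambda$. So its function $\rho_0=\langle\varphi(L)G\Lambda,\Lambda\rangle$ differs from $\varphi(t)\rho$ by an analytic function. Hence Proposition \ref{key} assigns to $(g_0,L)$ the series $\varphi f=t^j$.

Computing \eqref{SR} by the residue at infinity, we find that $g_0$ is flat and that the derivative of $\Lambda_0$ is $\varepsilon\mathbf 1$. Here $\varepsilon=1$ if $j=n$, and $\varepsilon=0$ otherwise. In flat coordinates $\Lambda_0=b_0+\varepsilon x$, and integrating \eqref{main} gives the formula for $L$. \qed

\subsection{Proof of Corollary \ref{cor:kill}}

By Theorem \ref{thm:jump}, the basic block of $\lambda$ is a model $\mathcal M(A,b,P)$. The space $\ker A\cap b^\perp$ has dimension at least $m-1$. For $u,v$ in this space, the operator $u\wedge v$ is skew, commutes with $A$ and annihilates $b$. By equivariance of \eqref{ode}, its linear flow preserves the model. It then preserves the glued pair \eqref{glue} as well. These operators span a space of dimension at least $\binom{m-1}2$. \qed

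\end{document}
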